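\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\bsum}{\mathbin{\natural}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Topological spines from genus two Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kim and Ruberman's theorem that the Levine--Lidman manifolds $W_p$ have topological spines. The same construction gives spines for the remaining Levine--Lidman examples.
\end{abstract}
\maketitle

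\section{Introduction}
Levine and Lidman~\cite{LL} found smooth compact $4$-manifolds $W_p$, $p\in\Z$, that are homotopy equivalent to $S^2$, have intersection form $\langle 4\rangle$, and have no PL spine when $p\notin\{-2,-1,0\}$. (Examples of a different kind are due to Hayden and Piccirillo~\cite{HP}.) Kim and Ruberman~\cite{KR} showed that the obstruction disappears in the topological category. The purpose of this note is to give a short proof of their result.

\begin{thm}[Kim--Ruberman]\label{T:spine}
Every $W_p$, $p\in\Z$, has a tame topological spine.
\end{thm}

The boundary of $W_p$ is the connected sum of a homology sphere and a circle bundle $Q$ over $\R P^2$, and the difficulty is to relate $Q$ to surgery on a knot in $S^3$. The proof in~\cite{KR}, which is the only earlier one we know, does this by surgery theory over the finite, generally non-abelian, group $\pi_1(Q)$. It builds a degree one map from a link diagram and a presentation of that group, adjusts twisted linking numbers to make the map a $\Z[\pi_1(Q)]$-homology equivalence, computes the normal invariant using $L_3$, and cancels an obstruction in $L_4$ by Wall realization.

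We replace all of these steps by one elementary observation. A genus two Heegaard splitting singles out a solid torus in $Q$, and exchanging this solid torus for the exterior of a suitable Alexander polynomial one knot turns $Q$ into surgery on a knot in $S^3$. Freedman's theorem that Alexander polynomial one knots are slice then supplies the required $4$-manifold. As in~\cite{KR}, we finish by identifying this manifold with $W_p$ by means of Boyer's classification.

Levine and Lidman also describe examples whose intersection forms are larger squares, and Kim and Ruberman ask whether these have topological spines. Since our argument never looks at $\pi_1(Q)$, it shows that they do. This is explained in Section~\ref{S:others}, which is not needed for Theorem~\ref{T:spine}.

\section{Preliminaries}\label{S:prelim}
We use the same notion of spine as~\cite{KR}.
\begin{definition}
Let $W$ be a compact $4$-manifold homotopy equivalent to $S^2$. A {\em tame topological spine} of $W$ is a locally PL embedded $2$-sphere that is a strong deformation retract of $W$.
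\end{definition}
The inclusion of such a sphere is automatically a simple homotopy equivalence, as $\pi_1(W)=1$. For a knot $k\subset S^3$, let $X_n(k)$ be the $4$-ball with an $n$-framed $2$-handle attached along $k$, so that $\partial X_n(k)=S^3_n(k)$. The cone on $k$ and the core of the handle form a PL sphere $S$ onto which $X_n(k)$ deformation retracts. If an embedding $X_n(k)\subset W$ is a homotopy equivalence, then $S$ is a tame topological spine of $W$, because an inclusion of compact ANRs is a cofibration.

Here is the construction of~\cite[Section 3]{LL}. Given a knot $K$ in an oriented homology sphere $Y$, attach an $n$-framed $2$-handle to $(Y-\Int B^3)\times[0,1]$ along $K\times\{1\}$. The result $W(Y,K,n)$ has the homology of $S^2$, intersection form $\langle n\rangle$, and boundary $Y_n(K)\conn -Y$, where $Y_n(K)$ denotes $n$-surgery on $K$. It is simply connected if $K$ is a singular fiber in a Brieskorn sphere $\pm\Sigma(a,b,c)$~\cite[Lemma 3.2]{LL}.

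By definition $W_p=W(Y_p,K_p,4)$. For $p=0,-1$ we have $Y_p=S^3$, so $W_p=X_4(K_p)$ and there is nothing to prove. For all other $p$, the knot $K_p$ is a singular fiber in
\[
Y_p=\pm\Sigma(2,|2p+1|,|4p+3|).
\]
Since $|4p+3|=2|2p+1|\pm1$, this manifold is $\pm1$ surgery on a $(2,\pm(2p+1))$ torus knot~\cite{Moser}. The core of the surgery torus is thus a knot $L\subset Y_p$ with a $\pm1$ surgery that yields $S^3$.

\subsection{The theorems of Freedman and Boyer}
We quote two results about topological $4$-manifolds.

\begin{theorem}[Freedman; {\cite[Corollary 9.3C and Theorem 11.7B]{FQ}}]\label{T:freedman}
Every homology $3$-sphere $Z$ bounds a compact contractible topological $4$-manifold $U_Z$. A knot $J\subset Z$ with Alexander polynomial one bounds a disc in $U_Z$ that has a product neighborhood and whose exterior has fundamental group $\Z$.
\end{theorem}
The appendix of~\cite{GT} derives the second statement from a single application of the disc embedding theorem. Of Boyer's classification we need only the case of rank one forms.

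\begin{theorem}[{\cite[Theorem 0.7 and Proposition 0.8]{Boyer}}]\label{T:boyer}
Let $W$ and $W'$ be compact, oriented, simply connected topological $4$-manifolds with the same connected oriented boundary $M$ and the same intersection form $\langle n\rangle$, $n\neq0$. They are homeomorphic provided that
\begin{enumerate}
\item[(a)] some generators of $H_2(W,M)$ and $H_2(W',M)$ have the same boundary in $H_1(M)\cong\Z_{|n|}$, and
\item[(b)] $n$ is even, or the Kirby--Siebenmann invariants of $W$ and $W'$ agree.
\end{enumerate}
\end{theorem}
Both conditions are automatic for $n=4$, because the only generators of $\Z_4$ are $\pm1$.

\subsection{Outline of the proof}
Fix $p\ne0,-1$, and write $Y=Y_p$, $K=K_p$, $n=4$ and $Q=Y_n(K)$. There are three steps.
\begin{enumerate}
\item Split $Y$ into handlebodies $A$ and $B$, with $K\subset A$, so that $B$ lies in a solid torus $E\subset Q$.
\item Move $L$ into $B$ in such a way that surgery on it turns $E$ into the exterior $E'$ of an Alexander polynomial one knot $J$. The same surgery turns $Y$ into $S^3$ and $K$ into a knot $k$.
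\item Glue the exterior of a slice disc for $J$ to $X_n(k)$ along $E'$. This changes the boundary from $S^3_n(k)$ back to $Q$.
\end{enumerate}
The $3$-dimensional tools are familiar ones. Step (1) uses surgery along the slope of a Heegaard surface, as in the work of Berge and Dean (see~\cite{Dean}). The closest precedent for step (2) is Davis's work~\cite[Section 3]{Davis} on the solvable filtration, in which a homology sphere is altered by surgeries that are homologically trivial in the complement of a handlebody. Compare also the use of crossing changes to control Seifert forms in~\cite{AR}. The calculation in the infinite cyclic cover follows the method of J.~Levine~\cite{Levine}.

\section{Replacing a solid torus}\label{S:torus}
The first two steps are summarized by the following statement.

\begin{proposition}\label{P:torus}
There are a knot $k\subset S^3$ and decompositions along a torus
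\[
Q=N\cup E,\qquad S^3_n(k)=N\cup E',
\]
where $E$ is a solid torus, $E'$ is the exterior of an Alexander polynomial one knot $J$ in a homology sphere $Z$, and the longitude of $J$ in $\partial E'=\partial E$ bounds a disc in $E$.
\end{proposition}

We first position $K$, and then $L$.

\begin{lemma}\label{L:split}
After an isotopy of $K$, there is a genus two Heegaard splitting $Y=A\cup B$ such that $K\subset\Int A$ and $B$, viewed as a subset of $Q$, is contained in a solid torus $E\subset Q$.
\end{lemma}
\begin{proof}
We use the standard vertical splitting. Choose disjoint discs about two of the three singular points in the base of the Seifert fibration, the first corresponding to $K$, and join them by a band $R$ that misses the third point. What remains of the base is a disc about the third point. Over the three discs lie solid tori $V_1,V_2,V_3$, and over the band lies $R\times S^1$. Divide $S^1$ into two arcs $I_\pm$, and set
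\[
A=V_3\cup(R\times I_-),\qquad B=V_1\cup(R\times I_+)\cup V_2 .
\]
In each case $R\times I_\pm$ is attached as a $1$-handle, so $A$ and $B$ are handlebodies of genus two.

Let $\lambda\subset\partial V_1\cap\partial B$ be an $n$-framed longitude of $K$, and push it off $B$ to a curve $\lambda^+\subset\Int A$. Then $\lambda^+$ is isotopic to $K$ and $\lk(\lambda^+,\lambda)=n$. From now on we take $K=\lambda^+$. The annulus between $K$ and $\lambda$ induces the framing $n$ on $K$, so in $Q$ it is capped off to a disc $D$ with $D\cap B=\partial D=\lambda$. Let $E$ be the union of $B$ and a $2$-handle with core $D$. Since $\lambda$ is a longitude of $V_1$, the union of $V_1$ and this $2$-handle is a ball, and hence $E\cong V_2$.
\end{proof}

\begin{lemma}\label{L:surface}
The knot $L$ is isotopic in $Y$ to the boundary of an oriented surface $F\subset\Int B$ for which $H_1(F)\to H_1(B)$ is zero.
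\end{lemma}
The isotopy is allowed to cross $K$. All that we need to retain is that surgery on $L$ in $Y$ gives $S^3$.
\begin{proof}
The handlebody $A$ is a regular neighborhood of a wedge of two circles $\Gamma=a_1\vee a_2$. Take a Seifert surface $F$ for $L$, in the form of a disc with bands whose cores $x_i$ form a basis of $H_1(F)$. Shrinking $F$ towards these cores, we make it disjoint from $\Gamma$ by general position. Now push a finger of the $i$th band across $a_j$. This is an isotopy of $F$ in $Y$. It changes $\lk(x_i,a_j)$ by $1$ or $-1$, as we please, and fixes the other entries of the matrix $(\lk(x_i,a_j))$. So we can make this matrix zero, and then push $F$ radially away from $\Gamma$ into $\Int B$. By Alexander duality in the homology sphere $Y$, a class in $H_1(B)$ is determined by its linking numbers with $a_1$ and $a_2$. Hence each $x_i$ is null-homologous in $B$.
\end{proof}

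\subsection{Proof of Proposition~\ref{P:torus}}
Place $K$ and $L=\partial F$ as in the lemmas, so that $F\subset B\subset E$, and perform the $\pm1$ surgery on $L$ that turns $Y$ into $S^3$. It turns $K$ into a knot $k\subset S^3$. Since $F$ misses $K$, we have $\lk(K,L)=0$, and so the framing $n$ on $K$ becomes the framing $n$ on $k$. Thus $S^3_n(k)$ is obtained from $Q$ by surgery on $L\subset E$. Letting $N=Q-\Int E$, and letting $E'$ be the result of this surgery on $E$, we have the two decompositions.

To recognize $E'$, identify $E$ with the exterior of an unknot in another copy of $S^3$. The surgery coefficient of $L$ is measured against $F$, so it is $\pm1$ here too. The surgery therefore produces a homology sphere $Z$, in which the unknot becomes a knot $J$ with exterior $E'$. As $L$ bounds in $E$, the longitude of $J$ is that of the unknot, which bounds a disc in $E$.

Because $H_1(F)\to H_1(E)$ is zero, the preimage of $F$ in the infinite cyclic cover $\widetilde E=\R\times D^2$ consists of disjoint copies $F_i$ of $F$. The infinite cyclic cover $\widetilde E'$ of $E'$ is obtained from $\widetilde E$ by $\pm1$ surgery on all the curves $\partial F_i$. The first homology of the exterior of these curves is generated by their meridians $m_i$. Their longitudes $\ell_i$ are null-homologous in this exterior, as the $F_i$ are disjoint. The surgeries kill the classes $\ell_i\pm m_i$, and hence kill every $m_i$. So $H_1(\widetilde E')=0$, which says that $J$ has Alexander polynomial one. \qed

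\section{Proof of Theorem~\ref{T:spine}}\label{S:proof}
Take $k$ and $J\subset Z$ from Proposition~\ref{P:torus}, and let $C\subset U_Z$ be the exterior of the disc for $J$ given by Theorem~\ref{T:freedman}. Its boundary is $0$-surgery on $J$. Since the longitude of $J$ bounds a disc in $E$, we may write $\partial C=E\cup -E'$, for a suitable orientation of $C$. Both $E'$ and $C$ have the homology of a circle, generated by a meridian of $J$, and $\pi_1(C)\cong\Z$. Therefore $H_*(C,E')=0$ and $\pi_1(E')\to\pi_1(C)$ is onto.

Glue $C$ to $X_n(k)$ along $E'\subset S^3_n(k)$. The new boundary is $N\cup E=Q$, so the boundary connected sum
\[
W'=\bigl(X_n(k)\cup_{E'}C\bigr)\bsum(-U_Y)
\]
has boundary $Q\conn-Y=\partial W_p$. By van Kampen's theorem $W'$ is simply connected, and by excision $H_*(W',X_n(k))\cong H_*(C,E')=0$. Hence $X_n(k)\subset W'$ is a homotopy equivalence. It follows that $W'$ has a tame topological spine and intersection form $\langle n\rangle$. As $n=4$, Theorem~\ref{T:boyer} gives a homeomorphism $W'\cong W_p$, which carries this spine into $W_p$. \qed

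\section{The remaining examples}\label{S:others}
The further examples indicated in the last remark of~\cite{LL} are also built from singular fibers in Brieskorn spheres. They are covered by the following result.

\begin{thm}\label{T:others}
If $K$ is a singular fiber in $Y=\pm\Sigma(a,b,c)$ and $n\neq0$, then $W=W(Y,K,n)$ has a tame topological spine.
\end{thm}
\begin{proof}
Any homology sphere $Y$ can be turned into $S^3$ by $\pm1$ surgeries on a link $L$ whose components bound disjoint Seifert surfaces~\cite{Matveev}. Indeed, one can pass from $Y$ to $S^3$ by successive $\pm1$ surgeries on knots~\cite{Saveliev}. At each stage the earlier surfaces and surgery tori lie in a regular neighborhood of a graph, so a Seifert surface for the next knot can be isotoped off them. Let $F$ be the union of the surfaces. Nothing in Sections~\ref{S:torus} and~\ref{S:proof} requires $F$ to be connected, and $n=4$ was used only in the final sentence. We thus obtain a manifold $W'$ with a spine, and it remains to check conditions (a) and (b) of Theorem~\ref{T:boyer}.

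For (a), let $\gamma\subset A$ be a meridian of $K$, and so also of $k$. It bounds the cocore of the $2$-handle in each of $W$ and $X_n(k)$, and the first of these cocores generates $H_2(W,\partial W)$. Isotope $\gamma$ in $Q$ off the solid torus $E$, to a curve $\gamma'\subset N$. Both curves miss $F$, so the track of the isotopy meets each component of $L$ algebraically zero times. Hence $\gamma$ and $\gamma'$ are homologous in $Q-L$, and therefore in $S^3_n(k)$. So $\gamma'$ bounds a chain in $X_n(k)$ that meets $S$ algebraically once. Since $\gamma'\subset N$, this chain is a relative cycle generating $H_2(W',\partial W')$, and (a) follows.

For (b), recall that the Kirby--Siebenmann invariant $\ks$ vanishes for smooth manifolds and is additive under gluing along parts of the boundary, and that $\ks(U_Z)$ is the Rochlin invariant $\mu(Z)\in\Z_2$; see~\cite[Section 10.2B]{FQ} and~\cite{FNOP}. As $U_Z$ is $C$ with a $2$-handle attached, $\ks(W')=\mu(Z)+\mu(Y)$. A $\pm1$ surgery on a knot changes $\mu$ by the Arf invariant of the knot~\cite{Saveliev}, and surgery on one component of $L$ does not alter the Seifert forms of the others. So $\mu(Y)$ and $\mu(Z)$ are both given by the sum of the Arf invariants of the components of $F$, computed in $Y$ and in $S^3\supset E$ respectively. Every curve on $F$ bounds in $B$, so the Seifert forms are the same in these two manifolds. Therefore $\ks(W')=0=\ks(W)$.
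\end{proof}

\end{document}
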